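\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\II}{I\!I}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[A short proof of the canonical extension theorem]{A short proof of the canonical extension theorem\\ for submanifolds and foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'{\i}nguez-V\'azquez showed that a free polar action with minimal orbits, each meeting a section once, allows one to extend submanifolds, foliations and actions from that section while keeping their main geometric properties. We prove his theorem in full with a single computation, an application of the Koszul formula, and without any result on polar actions or Riemannian submersions. The same computation yields the minimality of the orbits needed to apply the theorem to symmetric spaces of noncompact type.
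\end{abstract}

\maketitle

\section{Introduction}

Let a Lie group $H$ act properly by isometries on a Riemannian manifold $\bar{M}$. A \emph{section} is a connected immersed submanifold $\Sigma$ that meets every orbit and is orthogonal to the orbits at each of its points. Actions with a section are called \emph{polar}. The \emph{canonical extension} of a submanifold $M$ of $\Sigma$ is the union $H\cdot M$ of the orbits through~$M$.

Suppose that the action is free and that each orbit is minimal and meets $\Sigma$ once. Dom\'{\i}nguez-V\'azquez~\cite[Theorem~2.1]{DV} proved that the extension then preserves minimality, isoparametricity and polarity, among other properties. His theorem generalizes a construction of Berndt and Tamaru~\cite{BT}, and has produced inhomogeneous isoparametric hypersurfaces in many symmetric spaces~\cite{DV}, \cite{DS}.

Our main aim is to simplify its proof. We write $\bar{M}$ as $H\times\Sigma$, so that $H\cdot M$ becomes $H\times M$. For vector fields $U$ on $H$ and $X$, $\xi$ on $\Sigma$, the Koszul formula gives
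\[
\bar{\nabla}_{U+X}\,\xi=-\A_\xi U+\nabla_X\xi,
\]
where $\A$ is the shape operator of the orbits. This differs from the formula for a Riemannian product only by the term $\A_\xi U$. That term is tangent to the orbits, so it does not affect the normal connection of $H\times M$. It vanishes for $U=0$, so it does not affect normal geodesics. It is traceless, so it does not affect the mean curvature. The theorem can therefore be read off as it would be for a Riemannian product.

Our second aim is to verify the hypotheses just as directly for the actions given by horospherical decompositions of noncompact symmetric spaces. In~\cite{DV} they are quoted from Berndt, D\'{\i}az-Ramos and Tamaru~\cite[Proposition~4.2]{BDT} and Tamaru~\cite{Ta}; see also~\cite{KT}. Here minimality follows from the fact that a connected semisimple group has no nontrivial real characters.

Let us compare this with the closest earlier work. The proof in~\cite{DV} computes the second fundamental form, the mean curvature and the normal derivatives in turn. It imports two facts on polar actions: sections are totally geodesic, and equivariant normal fields along principal orbits are parallel~\cite[Corollary~3.2.5]{BCO}. Alternatively, the assertions on mean curvature, flat normal bundles and isoparametric submanifolds follow from the more general lifting results of Heintze, Liu and Olmos~\cite[3.1--3.4]{HLO} for Riemannian submersions with minimal fibres, which build on O'Neill's equations~\cite{ON}. Our ingredients are classical. The local splitting of the metric appears in~\cite[Proposition~2.3]{HLO}, and the identity above is a case of O'Neill's equations with integrable horizontal distribution. The simplification is that, on the global product, this identity is proved in a few lines and replaces both imported facts, the lifting results and all the separate computations.

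Section~\ref{sec:extension} contains the theorem and its complete proof. Section~\ref{sec:horospherical}, which is not needed for that proof, deals with symmetric spaces.

\section{The canonical extension theorem}\label{sec:extension}

The following is \cite[Theorem~2.1]{DV}, with its items in the same order.

\begin{theorem}\label{th:main}
Let $H$ be a connected Lie group of isometries of a Riemannian manifold $\bar{M}$ whose action is free and polar. Suppose that all orbits are minimal and that $\Sigma$ is a section meeting each of them exactly once. Let $M$ be a connected immersed submanifold of $\Sigma$ and $\F$ a singular Riemannian foliation of $\Sigma$, both of codimension $k$, and put $H\cdot\F=\{H\cdot L:L\in\F\}$.
\begin{enumerate}[{\rm (i)}]
\item The set $H\cdot M$ is a connected immersed submanifold of $\bar{M}$ of codimension $k$. It is embedded if $M$ is.
\item The tensor $\II_{H\cdot M}$ is $H$-equivariant. For $p\in M$, $X,Y\in T_pM$ and $U,V\in T_p(H\cdot p)$,
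\[
\II_{H\cdot M}(U+X,V+Y)=(\II_{H\cdot p}(U,V))^\perp+\II_M(X,Y),
\]
where $\perp$ indicates the component normal to $H\cdot M$.
\item The mean curvature vector field of $H\cdot M$ is the $H$-equivariant extension of that of~$M$.
\item Each of these properties passes from $M\subset\Sigma$ to $H\cdot M\subset\bar{M}$: being minimal, having parallel mean curvature, having flat or globally flat normal bundle, being isoparametric.
\item The family $H\cdot\F$ is a singular Riemannian foliation of $\bar{M}$, and its codimension is~$k$.
\item Each of these properties passes from $\F$ to $H\cdot\F$: being polar, being hyperpolar, being isoparametric.
\item Let $S$ be a group of isometries of $\bar{M}$ that preserves $\Sigma$ and normalizes $H$. If the leaves of $\F$ are the $S$-orbits in $\Sigma$, then the leaves of $H\cdot\F$ are the orbits of the group $HS=SH$.
\end{enumerate}
\end{theorem}

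We first fix the terminology, which follows~\cite{DV} and~\cite{HLO}. The mean curvature vector is the trace of the second fundamental form $\II$. The normal bundle $\nu M$ is \emph{globally flat} if every normal vector is a value of a parallel normal field on $M$, and \emph{flat} if this holds locally. The submanifold $M$ is \emph{isoparametric} if, for each $p\in M$:
\begin{enumerate}[{\rm (a)}]
\item some connected open neighbourhood $O$ of $p$ in $M$ has globally flat normal bundle;
\item $O$ can be chosen so that, for each parallel normal field $\xi$ on $O$ and small $r>0$, the submanifold $O^{r\xi}=\{\exp_q(r\xi_q):q\in O\}$ has parallel mean curvature;
\item some totally geodesic submanifold through $p$, of dimension complementary to that of $M$, meets $M$ orthogonally.
\end{enumerate}

A \emph{singular Riemannian foliation} is a partition into injectively immersed submanifolds, the leaves, with two properties. First, a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. Second, each vector tangent to a leaf is a value of a vector field tangent to all leaves. Leaves of maximal dimension are \emph{regular}, and their codimension is that of the foliation. A \emph{section} is an immersed submanifold that meets all leaves, and always orthogonally. The foliation is \emph{polar} if every point lies on a section. A polar foliation is \emph{hyperpolar} if its sections are flat, and \emph{isoparametric} if its regular leaves are.

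\begin{proof}[Proof of Theorem~\ref{th:main}]
The map $H\times\Sigma\to\bar{M}$, $(h,p)\mapsto h(p)$, is bijective by hypothesis. It is an immersion, because the action is free and $h(\Sigma)$ is orthogonal to the orbits. Hence it is a diffeomorphism, and we use it to identify $\bar{M}$ with $H\times\Sigma$. The two factors are then orthogonal, and each slice $\{h\}\times\Sigma$ projects isometrically onto $\Sigma$. Taking $\nu M$ inside $T\Sigma$, we have
\begin{equation}\label{eq:normal}
H\cdot M=H\times M,\qquad \nu_{(h,p)}(H\times M)=0\oplus\nu_pM.
\end{equation}
In particular, (i) holds.

We regard vector fields on either factor as fields on the product; for a field on $\Sigma$, this is its equivariant extension. Let $\bar{\nabla}$ and $\nabla$ be the Levi-Civita connections of $\bar{M}$ and $\Sigma$. Take local fields $U,V$ on $H$ and $X,Y,\xi$ on $\Sigma$, and put $W=U+X$ and $Z=V+Y$ in the Koszul formula
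\begin{align*}
2\langle\bar{\nabla}_W\xi,Z\rangle={}&\xi\langle W,Z\rangle+W\langle\xi,Z\rangle-Z\langle\xi,W\rangle\\
&+\langle[W,\xi],Z\rangle+\langle[Z,\xi],W\rangle-\langle\xi,[W,Z]\rangle.
\end{align*}
Fields from different factors commute and are orthogonal, and the inner product of two fields from $\Sigma$ is constant along $H$. So $U$ and $V$ drop out of every term on the right but the first, and the right-hand side equals $\xi\langle U,V\rangle+2\langle\nabla_X\xi,Y\rangle$. The case $X=Y=0$ shows that the shape operator $\A$ of the orbits satisfies
\begin{equation}\label{eq:orbit}
-2\langle\A_\xi U,V\rangle=\xi\langle U,V\rangle,
\end{equation}
and then the general case reads
\begin{equation}\label{eq:key}
\bar{\nabla}_{U+X}\,\xi=-\A_\xi U+\nabla_X\xi.
\end{equation}

For $U=0$, this says that the slices are totally geodesic. They are also closed, so by~\eqref{eq:normal} the geodesics leaving $H\times M$ orthogonally are the curves
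\begin{equation}\label{eq:geodesic}
t\mapsto(h,\gamma(t)),\quad\text{with $\gamma$ a geodesic of $\Sigma$ leaving $M$ orthogonally.}
\end{equation}
For $X$ tangent to $M$ and $\xi$ a normal field of $M$, extended locally to $\Sigma$, the parts of~\eqref{eq:key} tangent and normal to $H\times M$ give its shape operator and its normal connection:
\begin{equation}\label{eq:weingarten}
\A^{H\times M}_\xi=\A_\xi\oplus\A^M_\xi,\qquad \bar{\nabla}^\perp_{U+X}\,\xi=\nabla^\perp_X\xi.
\end{equation}

The first equality in~\eqref{eq:weingarten} is the formula in (ii), and equivariance holds because $H$ acts by isometries preserving $H\times M$. Taking traces gives (iii), since $\tr\A_\xi=0$.

By the second equality, parallel normal fields of $M$ are parallel normal fields of $H\times M$. Together with (iii) and~\eqref{eq:normal}, this proves all of (iv) except the isoparametric case. In that case, let $O$ satisfy (a) and (b). Then $H\times O$ satisfies (a). Its parallel normal fields all come from $O$, as each is determined by one value. By~\eqref{eq:geodesic} we have $(H\times O)^{r\xi}=H\times O^{r\xi}$, which inherits parallel mean curvature from $O^{r\xi}$, as just shown. Finally, if $\Sigma'$ satisfies (c) for $M$ at $p$, then $\{h\}\times\Sigma'$ does for $H\times M$ at $(h,p)$. Thus (iv) holds.

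The submanifolds $H\times L$, $L\in\F$, partition $\bar{M}$, and each has the same codimension as $L$. By~\eqref{eq:geodesic} and~\eqref{eq:normal}, a geodesic orthogonal to one of them is orthogonal to all those it meets. The fields $U+X$, with $U$ any field on $H$ and $X$ tangent to all leaves of $\F$, are tangent to every $H\times L$ and realize all its tangent vectors. This is~(v).

By~\eqref{eq:normal}, each section $\Sigma'$ of $\F$ gives sections $\{h\}\times\Sigma'$ of $H\cdot\F$, and the projection onto $\Sigma$ immerses each section of $H\cdot\F$ isometrically as a section of $\F$. With (iv), applied to the regular leaves, this gives~(vi).

For (vii), the orbit through $h(p)$, $p\in\Sigma$, is $SH\cdot h(p)=SH\cdot p=H\cdot(S\cdot p)$.
\end{proof}

\begin{remark}
Minimality of the orbits was used only when taking traces in~\eqref{eq:weingarten}. In particular, \eqref{eq:normal}--\eqref{eq:weingarten} hold without it. It cannot be dropped from (iii), as one sees by taking $M$ to be a point.
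\end{remark}

\section{The polar action given by a horospherical decomposition}\label{sec:horospherical}

We now check the hypotheses of Theorem~\ref{th:main} in the setting for which it was designed. The structure theory in the next two paragraphs is standard and can be found in~\cite{BT}.

Let $\bar{M}=G/K$ be a symmetric space of noncompact type, with $G$ the identity component of its isometry group and $K$ the stabilizer of a point $o$. Let $\g{g}=\g{k}\oplus\g{p}$ be the Cartan decomposition. The metric on $T_o\bar{M}\cong\g{p}$ is the restriction of an invariant symmetric bilinear form $Q$ on $\g{g}$, a multiple of the Killing form on each simple ideal, and $Q(\g{k},\g{p})=0$. Choose a maximal abelian subspace $\g{a}\subset\g{p}$, with restricted roots $\Delta$, root spaces $\g{g}_\alpha$ and positive roots $\Delta^+$. For a subset $\Phi$ of the simple roots, let $\Delta_\Phi$ be the set of roots in its span, and put
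\[
\g{l}_\Phi=\g{g}_0\oplus\bigoplus_{\alpha\in\Delta_\Phi}\g{g}_\alpha,\qquad
\g{a}_\Phi=\bigcap_{\alpha\in\Phi}\ker\alpha,\qquad
\g{n}_\Phi=\bigoplus_{\alpha\in\Delta^+\setminus\Delta_\Phi}\g{g}_\alpha.
\]
Then $\g{l}_\Phi$ centralizes $\g{a}_\Phi$ and normalizes $\g{n}_\Phi$, and $\g{g}_\Phi=[\g{l}_\Phi,\g{l}_\Phi]$ is semisimple.

Let $G_\Phi$ and $H=A_\Phi N_\Phi$ be the connected subgroups of $G$ with Lie algebras $\g{g}_\Phi$ and $\g{h}=\g{a}_\Phi\oplus\g{n}_\Phi$; thus $G_\Phi$ normalizes $H$. The orbit $B_\Phi=G_\Phi\cdot o$ is called a \emph{boundary component}, and $T_oB_\Phi=\g{g}_\Phi\cap\g{p}$. The \emph{horospherical decomposition} states that $H\times B_\Phi\to\bar{M}$, $(h,p)\mapsto h(p)$, is a diffeomorphism.

The next result is \cite[Theorem~3.1]{DV}, obtained there from~\cite{BDT} and~\cite{Ta}. For polarity we follow the usual argument. For minimality we use the classical relation between the mean curvature of orbits and their volume element; compare~\cite{HL} and the proof of~\cite[Theorem~2.4]{HLO}.

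\begin{theorem}\label{th:horo}
The group $H=A_\Phi N_\Phi$ and the submanifold $\Sigma=B_\Phi$ satisfy the hypotheses of Theorem~\ref{th:main}.
\end{theorem}

\begin{proof}
By the horospherical decomposition, the action is free and proper and each orbit meets $B_\Phi$ once. Invariance of $Q$ gives $Q([\g{l}_\Phi,\g{l}_\Phi],\g{a}_\Phi)=0$, and also $Q(\g{g}_\alpha,\g{g}_\beta)=0$ whenever $\alpha+\beta\neq0$. Hence $Q(\g{g}_\Phi,\g{h})=0$, so $B_\Phi$ is orthogonal to $H\cdot o$ at $o$. As $G_\Phi$ permutes the $H$-orbits and is transitive on $B_\Phi$, it follows that $B_\Phi$ is a section.

Let $U_1,\dots,U_m$ be a basis of left-invariant fields on $H$. The function $D=\det(\langle U_i,U_j\rangle)$ on $H\times B_\Phi$ is $H$-invariant, and~\eqref{eq:orbit} gives $\tr\A_\xi=-\frac12\,\xi(\log D)$. For $g\in G_\Phi$ and $U\in\g{h}$, the isometry $g^{-1}$ maps the curve $\exp(tU)g(o)$ to the curve $\exp(t\Ad(g^{-1})U)(o)$. Therefore
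\[
D(g(o))=\bigl(\det\Ad(g^{-1})|_{\g{h}}\bigr)^2D(o)=D(o),
\]
because every continuous homomorphism from the connected semisimple group $G_\Phi$ to $\R^*$ is trivial. So $D$ is constant and all orbits are minimal.
\end{proof}

Consequently, Theorem~\ref{th:main} extends submanifolds and foliations from any boundary component $B_\Phi$ to $\bar{M}$, and its item (vii) applies to every connected Lie subgroup $S$ of $G_\Phi$. This is the extension method behind the examples in~\cite[Section~4]{DV}.

\begin{thebibliography}{99}

\bibitem{BCO} J.~Berndt, S.~Console, C.~Olmos, \emph{Submanifolds and holonomy}, Chapman \& Hall/CRC, Boca Raton, 2003.

\bibitem{BDT} J.~Berndt, J.~C.~D\'{\i}az-Ramos, H.~Tamaru, Hyperpolar homogeneous foliations on symmetric spaces of noncompact type, \emph{J. Differential Geom.} \textbf{86} (2010), 191--235.

\bibitem{BT} J.~Berndt, H.~Tamaru, Cohomogeneity one actions on symmetric spaces of noncompact type, \emph{J. Reine Angew. Math.} \textbf{683} (2013), 129--159.

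\bibitem{DV} M.~Dom\'{\i}nguez-V\'azquez, Canonical extension of submanifolds and foliations in noncompact symmetric spaces, \emph{Int. Math. Res. Not.} (2015), no.~22, 12114--12125; arXiv:1411.1683.

\bibitem{DS} M.~Dom\'{\i}nguez-V\'azquez, V.~Sanmart\'{\i}n-L\'opez, Isoparametric hypersurfaces in symmetric spaces of non-compact type and higher rank, arXiv:2109.03850.

\bibitem{HLO} E.~Heintze, X.~Liu, C.~Olmos, Isoparametric submanifolds and a Chevalley-type restriction theorem, in \emph{Integrable systems, geometry, and topology}, AMS/IP Stud. Adv. Math. \textbf{36}, Amer. Math. Soc., Providence, 2006, 151--190; arXiv:math/0004028.

\bibitem{HL} W.-Y.~Hsiang, H.~B.~Lawson, Jr., Minimal submanifolds of low cohomogeneity, \emph{J. Differential Geom.} \textbf{5} (1971), 1--38.

\bibitem{KT} A.~Kubo, H.~Tamaru, A sufficient condition for congruency of orbits of Lie groups and some applications, arXiv:1212.3893.

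\bibitem{ON} B.~O'Neill, The fundamental equations of a submersion, \emph{Michigan Math. J.} \textbf{13} (1966), 459--469.

\bibitem{Ta} H.~Tamaru, Parabolic subgroups of semisimple Lie groups and Einstein solvmanifolds, \emph{Math. Ann.} \textbf{351} (2011), 51--66.

\end{thebibliography}

\end{document}
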